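\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\hh{\hat{h}}
\def\vphi{\varphi}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Canonical heights in positive characteristic]{Laurent series dynamics and irrationality of canonical heights in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We investigate the values of the canonical height of a rational map of the projective line over a function field. DeMarco and Ghioca asked, in characteristic zero, whether these values are always rational numbers. We show that in every positive characteristic the answer is negative. Over $\F_q(t)$ there is a quadratic map for which every rational point has irrational height. When the constant field is not algebraic over $\F_p$, we exhibit a map and infinitely many points, lying in the Fatou set at all places, whose heights are algebraically independent. We also find a single map for which no algorithm decides whether the height of a given point is rational. The proofs read the digits of the height from the itinerary of the point under iteration over a field of Laurent series.
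\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the arithmetic nature of canonical heights on the projective line over a function field of characteristic $p>0$. For elliptic curves and for polynomials these heights are rational numbers. For a general rational map the height is a sum of local terms, each governed by the dynamics over a field of Laurent series, and a local term can be irrational when the orbit follows an aperiodic itinerary. The difficulty is to find a {\em global} point with such an itinerary, since this imposes infinitely many conditions on a single algebraic function. We give two mechanisms which satisfy all these conditions at once. The first uses a finite residue field and the second uses the Frobenius map.

\medskip
We begin with the setting and with what was previously known. Let $k$ be a field and $K=k(t)$. The height $h(a)$ of $a \in \P^1(K)$ is its degree as a rational function of $t$, with $h(0)=h(\infty)=0$. Given $f \in K(z)$ of degree $d \geq 2$, the canonical height of Call and Silverman~\cite{call-93} is
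$$\hh_f(a) = \lim_{n \rightarrow \infty} \frac{h(f^n(a))}{d^n}.$$
It is rational when $f$ comes from an endomorphism of an elliptic curve (see Theorem III.9.3 in~\cite{silverman-94}) and when $f$ is a polynomial (see~\cite{ingram-13}).

DeMarco and Ghioca~\cite{demarco-19} found maps in every degree whose {\em local} height is irrational at some points of a completion of $K$. Working in characteristic zero, they asked whether $\hh_f(a)$ is nevertheless rational for all $f$ and all $a$ algebraic over $K$, and they expected an affirmative answer. For function fields of curves over number fields, DeMarco and Mavraki~\cite{demarco-23} proved rationality when $a$ is {\em totally Fatou}, that is, in the Fatou set at every place. They conjectured that in their setting every point is preperiodic or totally Fatou. They also gave a quadratic map whose local height is irrational at all Julia points with infinite orbit, but none of these points is known to be algebraic. To our knowledge, no irrational value of $\hh_f$ on the projective line over a function field has been exhibited in any characteristic.

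Our first result shows that over a finite field rationality can fail at every point.

\begin{introtheorem}
\label{finite-it}
Let $q$ be a prime power and let $d=2$ or $d \geq 4$, with $(q,d) \neq (2,4)$. There exists $f \in \F_q(t)(z)$ of degree $d$ such that $\hh_f(a)$ is irrational for all $a \in \P^1(\F_q(t))$.
\end{introtheorem}

For $q=d=2$ one may take $f(z) = 1 + z/(z^2+t)$. Heights do not change when the constant field is enlarged, and passing to a finite extension of $k(t)$ multiplies them by a positive rational number. Hence {\em over the function field of any curve over any field of positive characteristic, some quadratic map has a point of irrational canonical height}.

The points in Theorem~\ref{finite-it} lie in the Julia set at $t=0$. It is well known that over a local field a Julia set may contain an open set of rational points, as for the polynomial $(z^p-z)/p$ of~\cite{woodcock-98}. We combine this phenomenon with the digit argument of~\cite{demarco-19,demarco-23}, and we arrange that the other places contribute a rational number.

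\smallskip
Rationality also fails for totally Fatou points, so the theorem of DeMarco and Mavraki does not extend to positive characteristic. Here we compute the heights exactly.

\begin{introtheorem}
\label{transcendental-it}
Let $k$ be a field of characteristic $p>0$ containing an element $s$ transcendental over $\F_p$. Let $q \geq 3$ be a power of $p$ and let $d \geq 2q+1$. There exists $f \in k(t)(z)$ of degree $d$ such that the points $1+s^m t^2$, $m \geq 1$, are totally Fatou and the numbers
$$\hh_f(1+s^m t^2), \qquad m \geq 1, \quad (q+1) \nmid m,$$
are algebraically independent over $\Q$. In particular they are transcendental.
\end{introtheorem}

For $d=2q+1$ the map and the heights are
$$f(z) = s \left( z - \frac{t^3}{(z-1)^q+t^3} + \frac{t^{2q}}{(z-1)^q} \right),$$
$$\hh_f(1+s^mt^2) = 2 - (2q+3)\, d^{m-1} \sum_{j \geq 0} d^{-m(q+1)^j}.$$
Multiplication by $s$ acts on the residue field as a clock, and a $q$-th power resets the clock without exposing the higher coefficients of the point. Residue orbits of infinite length, and inseparable reduction as a counterweight to expansion, both appear in Benedetto's constructions of wandering domains~\cite{benedetto-05,benedetto-02}. What matters for us is that the coefficients lie in $k(t)$ and that no parameter has to be adjusted by a limiting process.

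\smallskip
The same clock can drive an arbitrary computation. Canonical heights can be computed to any prescribed accuracy~\cite{call-97}, but their rationality cannot be decided.

\begin{introtheorem}
\label{undecidable-it}
Let $p$ be a prime and $K = \F_p(s)(t)$, with constant field $\F_p(s)$. There exists $f \in K(z)$ of degree at least $2$ such that no algorithm decides, given $a \in K$, whether $\hh_f(a)$ is rational.
\end{introtheorem}

The proof encodes Minsky's two-counter machines~\cite{minsky-67}. Simulating machines by iterated maps is a classical idea (see e.g.~\cite{koiran-94} for piecewise affine maps of the plane). Here the map is a single rational function of one variable.

\smallskip
Two questions are not settled by this paper. Both of our mechanisms require positive characteristic, so the question of~\cite{demarco-19} in its original setting of characteristic zero remains open. Also, we expect the heights in Theorem~\ref{finite-it} to be transcendental, but we only prove that they are irrational (see Remark~\ref{normal-r}).

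\bigskip
The paper is organized as follows.

\smallskip
Section~\ref{prelim-s} expresses the canonical height as a series of local defects and recalls the facts about Fatou sets that we use.

\smallskip
Section~\ref{julia-s} treats maps over $\F_q(t)$ whose rational points are determined by their itineraries. It ends with the proof of Theorem~\ref{finite-it}.

\smallskip
Section~\ref{fatou-s} computes the orbits and heights of Theorem~\ref{transcendental-it}. Algebraic independence then follows from Mahler's method.

\smallskip
Section~\ref{machines-s} translates counter machines into operations on power series, realizes these operations by one rational map, and proves Theorem~\ref{undecidable-it}.

\section{Preliminaries}
\label{prelim-s}

In what follows $K = k(t)$. A {\bf place} is a valuation $v$ of $K$, trivial on $k$, with value group $\Z$. We write $\deg v$ for the degree of its residue field over $k$. The places $t=0$ and $t=\infty$ are denoted $v_0$ and $v_\infty$. The completion at $v_0$ is $k((t))$, its ring of integers is $\cO = k[[t]]$, and $O(t^m)$ stands for a quantity with $v_0 \geq m$.

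\subsection{Heights and defects}

The height of a point of $\P^1(K)$ is given in homogeneous coordinates by
$$h([x:y]) = - \sum_v \deg v \cdot \min \{ v(x), v(y) \}.$$
Write a map of degree $d \geq 2$ as $f = P/Q$ with $P, Q \in K[z]$ coprime. For $a \in K$ we call
$$\delta_v(a) := \min \{ v(P(a)), v(Q(a)) \} - d \min \{ v(a), 0 \}$$
the {\bf defect} of $a$ at $v$. It depends on the choice of $P$ and $Q$.

We say that $v$ is {\bf good} if $P$ and $Q$ have $v$-integral coefficients, their reductions are coprime, and one of the reductions has degree $d$. All but finitely many places are good. The following lemma is standard (see~\cite{call-97} and Section 3 of~\cite{demarco-19}).

\begin{lemma}
\label{height-l}
The following hold:

(i) If $v$ is good, then $\delta_v(a)=0$ for all $a \in K$.

(ii) If $v(a) \geq 0$ and $v(f(a)) \geq 0$, then $\delta_v(a) = v(Q(a))$.

(iii) If $a_n = f^n(a) \neq \infty$ for all $n \geq 0$, then
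$$\hh_f(a) = h(a) - \sum_{n \geq 0} \frac{1}{d^{n+1}} \sum_v \deg v \cdot \delta_v(a_n).$$
\end{lemma}

\noindent
{\bf Proof.}
At a good place, $\min \{ v(P(a)), v(Q(a)) \}$ equals $0$ if $v(a) \geq 0$ and equals $d \, v(a)$ otherwise. This gives (i). In (ii) we have $v(P(a)) \geq v(Q(a))$. For (iii), the formula for $h$ gives
$$h(a_{n+1}) = d \, h(a_n) - \sum_v \deg v \cdot \delta_v(a_n).$$
Divide by $d^{n+1}$ and sum over $n$.
\hfill $\Box$

\medskip
We will also use the elementary fact that, for digits $w_n \in \{0, \dots, d-1\}$, the number $\sum_{n \geq 0} w_n d^{-n-1}$ is rational if and only if $(w_n)$ is eventually periodic.

\subsection{Fatou and Julia sets}
\label{fatou-ss}

Let $\C_v$ be the completion of an algebraic closure of the completion of $K$ at $v$, with absolute value $|x| = 2^{-v(x)}$. The line $\P^1(\C_v)$ carries the chordal metric
$$\dist(x,y) = \frac{|x-y|}{\max \{ 1, |x| \} \max \{ 1, |y| \}},$$
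which is invariant under $\mathrm{PGL}_2(k)$. Two points are at distance $1$ exactly when their reductions differ.

The {\bf Fatou set} at $v$ consists of the points having a neighborhood on which the iterates of $f$ are equicontinuous. Its complement is the {\bf Julia set}. At a good place $f$ does not increase distances, so the Julia set is empty (see Chapter 2 of~\cite{silverman-07}). At any place, the Schwarz Lemma shows that a disk is contained in the Fatou set if all the iterates of $f$ map it into one fixed disk.

\section{Maps with all rational points in the Julia set}
\label{julia-s}

{\bfseries\slshape In this section $k = \F_q$ and $d$ is as in Theorem~\ref{finite-it}.}

\smallskip
Choose coprime $H_1, H_2 \in \F_q[z]$ of degree $d-2$ without roots in $\F_q$. For $d=2$ take $H_1=H_2=1$. For $d \geq 4$ take two distinct monic irreducible polynomials, which exist since $(q,d) \neq (2,4)$. Then $H = H_1/H_2$ has no zero and no pole in $\P^1(\F_q)$.

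Choose $M \in \mathrm{PGL}_2(\F_q)$ which permutes the $q+1$ points of $\P^1(\F_q)$ in a single cycle. Multiplication by a generator of $\F_{q^2}^\times$ on $\F_{q^2} \cong \F_q^2$ induces such a map. The cycle has length at least $3$, so after replacing $M$ by $M^{-1}$ if necessary we have $M(\infty) \notin \{0, \infty\}$. Let
$$f = M \circ \vphi, \qquad \vphi(z) = z + \frac{t H(z)}{z} = \frac{z^2 H_2(z) + t H_1(z)}{z H_2(z)}.$$
This map has degree $d$. The choice $q=d=2$, $M(z) = 1+1/z$ gives the example in the introduction.

\subsection{Itineraries}

In this subsection we work at $v_0$. The {\bf itinerary} of a point $x \in \P^1(\F_q((t)))$ is the sequence $(\eps_n(x))_{n \geq 0}$, where $\eps_n(x)=1$ if $f^n(x) \in t\cO$ and $\eps_n(x)=0$ otherwise.

\begin{lemma}
\label{expansion-l}
Suppose that $x,y \in \P^1(\F_q((t)))$ have the same reduction $c \in \P^1(\F_q)$.

(i) If $c \neq 0$, then $f(x)$ has reduction $M(c)$ and $\dist(f(x),f(y)) = \dist(x,y)$.

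(ii) If $c=0$, then $\dist(f(x),f(y)) = |t|^{-1} \dist(x,y)$.
\end{lemma}

\noindent
{\bf Proof.}
Since $M$ is an isometry which commutes with reduction, it is enough to study $\vphi$.

If $c \neq 0, \infty$, then $H(z)/z$ is a power series in $z-c$ with coefficients in $\F_q$. Hence $\vphi(x)$ has reduction $c$ and $\vphi(x) - \vphi(y) = (x-y)(1+O(t))$. If $c = \infty$, then in the coordinate $w=1/z$ the map $\vphi$ becomes $w/(1+t w^2 H(1/w))$ with $H(1/w) \in \F_q[[w]]$, and the same argument applies.

If $c=0$, put $z=tu$ with $u \in \cO$. Then
$$\frac{1}{\vphi(tu)} = \frac{u H_2(tu)}{H_1(tu) + t u^2 H_2(tu)}.$$
The numerator and the denominator lie in $\cO[u]$, and they reduce to $H_2(0)u$ and to the non-zero constant $H_1(0)$. So the right side is an isometry of $\cO$ into itself, which proves (ii).
\hfill $\Box$

\begin{proposition}
\label{itinerary-p}
Among any $q+1$ consecutive terms of an itinerary at least one equals $1$. Distinct points of $\P^1(\F_q((t)))$ have distinct itineraries, and all these points lie in the Julia set.
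\end{proposition}

\noindent
{\bf Proof.}
Let $c$ be the reduction of $x$ and let $j \in \{0, \dots, q\}$ be such that $M^j(c)=0$. By Lemma~\ref{expansion-l} (i), $j$ is the least $n$ with $\eps_n(x)=1$. Applying this to each iterate of $x$ gives the first assertion. It also shows that the itinerary of $x$ determines the reduction of every $f^n(x)$.

Suppose that $f^n(x)$ and $f^n(y)$ have the same reduction for all $n$. By Lemma~\ref{expansion-l} their distance never decreases, and it is multiplied by $|t|^{-1}$ infinitely often. Since the metric is bounded, $x=y$. Thus the orbits of two distinct points reach distance $1$ at some time. This proves the remaining assertions.
\hfill $\Box$

\subsection{Proof of Theorem~\ref{finite-it}}

We first account for all the places.

\begin{lemma}
\label{finite-height-l}
Let $a \in \P^1(K)$ and $b = f(a)$. Then $b$ is regular at $t=\infty$ with value $M(\infty)$, and
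$$\hh_f(b) = h(b) + \sum_{n \geq 0} \frac{1 - \eps_n(b)}{d^{n+1}}.$$
\end{lemma}

\noindent
{\bf Proof.}
If $a$ is $0$ or $\infty$, then $\vphi(a)=\infty$. Otherwise let $m = v_\infty(a)$. The residue field at $v_\infty$ is $\F_q$, so $H(a)$ is a unit there. The two terms of $\vphi(a)$ therefore have valuations $m$ and $-1-m$, exactly one of which is negative. In all cases $\vphi(a)$ reduces to $\infty$ at $v_\infty$, so $b$ reduces to $M(\infty)$. The same then holds for every iterate of $b$.

Put $P_0 = z^2H_2 + tH_1$ and $Q_0 = zH_2$. We write $f=P/Q$, where $(P,Q)$ is obtained from $(P_0,Q_0)$ by a matrix in $\mathrm{GL}_2(\F_q)$. The defects can then be computed with $P_0$ and $Q_0$. Every place other than $v_0$ and $v_\infty$ is good, because $t$ is a unit there and $H_1$ is coprime to $zH_2$.

Let $x = f^n(b)$. At $v_\infty$ the point $x$ is integral and $H_1(x)$ is a unit. Hence $v_\infty(P_0(x))=-1$ and $v_\infty(Q_0(x)) \geq 0$, so $\delta_{v_\infty}(x)=-1$. At $v_0$ there are three cases:
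\begin{itemize}
\item if $v_0(x)<0$, then $v_0(P_0(x)) = d \, v_0(x) < v_0(Q_0(x))$ and the defect is $0$;
\item if $v_0(x)=0$, then $Q_0(x)$ is a unit and the defect is $0$;
\item if $v_0(x)>0$, then $v_0(P_0(x))=1 \leq v_0(Q_0(x))$ and the defect is $1$.
\end{itemize}
So $\delta_{v_0}(x) = \eps_n(b)$, and the formula follows from Lemma~\ref{height-l} (iii).
\hfill $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{finite-it}.}
Suppose that $\hh_f(a)$ is rational and let $b=f(a)$. Then $\hh_f(b) = d \, \hh_f(a)$ is rational, so the itinerary of $b$ is eventually periodic by Lemma~\ref{finite-height-l}. Thus there are $n<n'$ such that $f^n(b)$ and $f^{n'}(b)$ have the same itinerary. By Proposition~\ref{itinerary-p} they are equal. Hence $b$ is preperiodic and $\hh_f(b)=0$.

Now Lemma~\ref{finite-height-l} forces $h(b)=0$ and $\eps_0(b)=1$. So $b$ is a constant which vanishes at $t=0$, that is, $b=0$. This is impossible, since the value of $b$ at $t=\infty$ is $M(\infty) \neq 0$.
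\hfill $\Box$

\begin{remark}
\label{normal-r}
{\em By Proposition~\ref{itinerary-p} and Lemma~\ref{finite-height-l}, the base $d$ expansion of the fractional part of $\hh_f(f(a))$ never contains $q+1$ consecutive ones. So this number is not normal. Borel's conjecture on the normality of irrational algebraic numbers would imply that all the heights in Theorem~\ref{finite-it} are transcendental.}
\end{remark}

\section{Fatou points with transcendental height}
\label{fatou-s}

{\bfseries\slshape In this section $k$, $s$, $q$ and $d$ are as in Theorem~\ref{transcendental-it}, and $e = d-2q \geq 1$.}

\smallskip
Write $W = (z-1)^q$ and let
$$f(z) = s \left( z - \frac{t^3}{W+t^3} + \frac{t^{2q}}{W} \right) + t^3 \sum_{i=2}^{e} z^i,$$
where the last sum is empty if $e=1$. Put $Q = W(W+t^3)$ and $P = fQ \in k[t][z]$. The polynomial $P$ has degree $d$ and leading coefficient $s$ or $t^3$. Moreover,
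$$P \equiv s\, t^{2q+3} \pmod{W}, \qquad P \equiv s\, t^6 \pmod{W+t^3}.$$
It follows that $f$ has degree $d$ and that every place other than $v_0$ and $v_\infty$ is good.

\subsection{The dynamics at the two bad places}

The next lemma says that, at $v_0$, the iterates of a suitable point can be followed modulo $t^3$ with no loss of precision.

\begin{lemma}
\label{step-l}
Let $z \in \C_{v_0}$ satisfy $z = x + y t^2 + O(t^3)$, with $x,y \in k$ and $y \neq 0$.

(i) If $x \neq 1$, then $f(z) = sx + sy \, t^2 + O(t^3)$ and $v_0(Q(z))=0$.

(ii) If $x=1$, then $f(z) = s y^{-q} + sy \, t^2 + O(t^3)$ and $v_0(Q(z)) = 2q+3$.
\end{lemma}

\noindent
{\bf Proof.}
In case (i) both $W$ and $W+t^3$ are units, so $f(z) = sz + O(t^3)$.

In case (ii) we have $z-1 = t^2(y + O(t))$. Since $q$ is a power of the characteristic, $W = t^{2q}(y^q + O(t^q))$. Therefore
$$\frac{t^3}{W+t^3} = 1 + O(t^{2q-3}), \qquad \frac{t^{2q}}{W} = y^{-q} + O(t^q).$$
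Both errors are $O(t^3)$ because $q \geq 3$. Hence
$$f(z) = s(1 + y t^2 - 1 + y^{-q}) + O(t^3).$$
Finally, $v_0(W)=2q$ and $v_0(W+t^3)=3$.
\hfill $\Box$

\medskip
Let $\kappa=0$ if $e=1$ and $\kappa=3$ if $e \geq 2$.

\begin{lemma}
\label{infinity-l}
If $z \in \C_{v_\infty}$ and $v_\infty(z) \leq -2$, then $v_\infty(f(z)) = e \, v_\infty(z) - \kappa \leq -2$. If moreover $z \in K$, then $\delta_{v_\infty}(z) = -\kappa$.
\end{lemma}

\noindent
{\bf Proof.}
We have $v_\infty(W) = q \, v_\infty(z) \leq -2q < -3$, so the two fractions in $f$ are integral. The dominant term of $f(z)$ is $sz$ if $e=1$ and $t^3z^e$ otherwise. This gives the first assertion. Since $v_\infty(Q(z)) = 2q \, v_\infty(z)$, we get $v_\infty(P(z)) = d \, v_\infty(z) - \kappa < v_\infty(Q(z))$, which gives the second.
\hfill $\Box$

\begin{proposition}
\label{formula-p}
For $m \geq 1$ the point $a = 1+s^m t^2$ is totally Fatou, and
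$$\hh_f(a) = 2 + \frac{\kappa}{d-1} - (2q+3) \, d^{m-1} \sum_{j \geq 0} d^{-m(q+1)^j}.$$
\end{proposition}

\noindent
{\bf Proof.}
By Lemma~\ref{step-l} and induction,
$$a_n := f^n(a) = x_n + s^{m+n} t^2 + O(t^3)$$
for some $x_n \in k$, with $x_0=1$. Suppose that $x_n=1$. Then $x_{n+1} = s^{1-q(m+n)}$, and the constant term is multiplied by $s$ at each later step until it equals $1$. Since $s$ is not a root of unity, this first happens at time $n' = n + q(m+n)$. Thus $n'+m = (q+1)(n+m)$, and $x_n=1$ exactly when $n$ is one of the integers
$$n_j = m(q+1)^j - m, \qquad j \geq 0.$$
By Lemma~\ref{height-l} (ii) and Lemma~\ref{step-l}, $\delta_{v_0}(a_n)$ equals $2q+3$ at these times and $0$ at all others.

Since $v_\infty(a)=-2$, Lemma~\ref{infinity-l} gives $\delta_{v_\infty}(a_n) = -\kappa$ for all $n$. The remaining places are good and $h(a)=2$. The formula now follows from Lemma~\ref{height-l} (iii).

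At $v_0$, Lemma~\ref{step-l} shows that all the iterates map the disk $\{ v_0(z-a) \geq 3 \}$ into the closed unit disk. At $v_\infty$, the disk $\{ v_\infty(z) \leq -2 \} \cup \{\infty\}$ contains $a$ and is mapped into itself. By Subsection~\ref{fatou-ss}, $a$ is totally Fatou.
\hfill $\Box$

\subsection{Fredholm series}

Let $r \geq 2$ be an integer. We use the following special case of the main theorem of Mahler's method (see Theorem 4.2.1 in~\cite{nishioka-96}).

\begin{theorem}[Mahler, Nishioka]
\label{mahler-t}
Let $g_1, \dots, g_N \in \Q[[X]]$ converge in the unit disk and satisfy $g_i(X^r) - g_i(X) \in \Q[X]$. Suppose that they are algebraically independent over $\C(X)$. Then $g_1(\alpha), \dots, g_N(\alpha)$ are algebraically independent over $\Q$ for every algebraic $\alpha$ with $0<|\alpha|<1$.
\end{theorem}

We apply it to the series
$$F_m(X) = \sum_{j \geq 0} X^{m r^j}, \qquad \mbox{which satisfy} \quad F_m(X^r) = F_m(X) - X^m.$$
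Their independence is classical (compare with~\cite{loxton-78} and Chapter 3 of~\cite{nishioka-96}). We include the short argument.

\begin{lemma}
\label{fredholm-l}
The series $F_m$, where $m \geq 1$ is not divisible by $r$, are algebraically independent over $\C(X)$.
\end{lemma}

\noindent
{\bf Proof.}
Suppose that $F_{m_1}, \dots, F_{m_N}$ is a minimal dependent family. Its relations form a principal ideal of $\C(X)[Y_1, \dots, Y_N]$. Let $R$ be a generator, scaled so that some monomial of top total degree has coefficient $1$. For any polynomial $\Lambda$ in this ring put
$$\Lambda^*(X; Y) = \Lambda(X^r; Y_1 - X^{m_1}, \dots, Y_N - X^{m_N}).$$
Then $R^*$ is a relation with the same total degree and the same normalization as $R$, so $R^*=R$. In particular the coefficients of top degree are invariant under $X \mapsto X^r$, and hence constant.

A suitable partial derivative of $R$ in the variables $Y_i$, of order $\deg R - 1$, has the form $\Lambda = \sum c_i Y_i + c_0(X)$ with $c_1, \dots, c_N \in \C$ not all zero. It satisfies $\Lambda^*=\Lambda$. Thus the Laurent series $\sum c_i F_{m_i} + c_0$ is invariant under $X \mapsto X^r$, so it is constant. Therefore $\sum c_i F_{m_i}$ is a rational function.

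The sets $\{ m_i r^j : j \geq 0 \}$ are pairwise disjoint. So this series has infinitely many non-zero coefficients, and it has arbitrarily long strings of zero coefficients. This is incompatible with a linear recurrence.
\hfill $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{transcendental-it}.}
Take $r=q+1$. By Proposition~\ref{formula-p} the point $1+s^mt^2$ is totally Fatou, and its height is $A + B_m F_m(1/d)$ with $A, B_m \in \Q$ and $B_m \neq 0$. Now apply Lemma~\ref{fredholm-l} and Theorem~\ref{mahler-t} with $\alpha=1/d$.
\hfill $\Box$

\section{Counter machines}
\label{machines-s}

{\bfseries\slshape In this section $k = \F_p(s)$.}

\smallskip
A {\bf two-counter machine} has two registers holding integers $c, c' \geq 0$, and a finite list of instructions. An instruction may add $1$ to a register, or branch on whether a register is zero and subtract $1$ from it if it is not, or halt. According to Minsky (see Chapter 14 of~\cite{minsky-67}) there is such a machine $\cM$ for which the set of inputs $(c,c')$ leading to a halt is not recursive. We fix this machine.

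\subsection{Programs}

For $y \in \cO^\times$ let $b(y)=1$ if $y \equiv 1 \pmod t$ and $b(y)=0$ otherwise.

\begin{definition}
A {\bf program} consists of a finite set $I$ of states and, for each $(i,b) \in I \times \{0,1\}$, a state $\nu(i,b) \in I$ and a Laurent polynomial $R_{i,b} \in K[y,y^{-1}]$. A {\bf run with precision $L$} is a sequence $(i_n,y_n) \in I \times k((t))$, continued as long as $y_n \in \cO^\times$, such that
$$i_{n+1} = \nu(i_n,b_n), \qquad y_{n+1} = R_{i_n,b_n}(y_n) + O(t^L),$$
where $b_n = b(y_n)$. The error terms are arbitrary.
\end{definition}

\begin{proposition}
\label{simulation-p}
There exist a program, a state $i_0$, a subset $J \subset I$, an integer $L$, and polynomials $y_{c,c'} \in k[t]$ of degree less than $L-1$, computable from $(c,c')$, with the following properties. Every run with precision $L$ which starts at $(i_0, y_{c,c'} + O(t^L))$ is infinite, and:

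(i) If $\cM$ halts on $(c,c')$, then $(i_n,b_n)$ is eventually constant.

(ii) Otherwise, the set $\{ n : i_n \notin J \}$ is infinite and has arbitrarily long gaps.
\end{proposition}

The rest of this subsection proves the proposition. Let
$$(\ell_1, \dots, \ell_5) = (0,\; p^3,\; p^3+p^2,\; p^3+p^2+p,\; p^3+p^2+p+1), \qquad L = p\ell_5+2.$$
These numbers satisfy
\begin{equation}
\label{spacing-e}
p \ell_{i+1} - p\ell_2 = \ell_i \quad (1 \leq i \leq 4), \qquad (L-1) - p\ell_2 = \ell_5.
\end{equation}
Let $r = (r_1, \dots, r_6) \in \Z^6$ have sum zero, and put $e_i = r_1 + \cdots + r_i$. We say that $y \in \cO^\times$ {\bf codes} $r$ if
$$y = \sum_{i=1}^5 s^{e_i} t^{\ell_i} + O(t^{\ell_5+1}).$$
In this case $b(y)=1$ if and only if $r_1=0$.

Suppose that $y$ codes $r$ and that we know a sign $\sigma = \pm 1$ with $\sigma r_1 \geq 0$. A {\bf move} with parameter $\mu \in \{-1,1,2\}$ consists of the following operations:
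\begin{enumerate}
\item[(a)] replace $y$ by $y^p + t^{L-1} y^{p(1-\mu)}$;
\item[(b)] while $b(y)=0$, replace $y$ by $s^{-\sigma} y$;
\item[(c)] replace $y$ by $(y-1)/t^{p\ell_2}$.
\end{enumerate}
A move uses two states of a program, one for (a) and one for (b) and (c). We call the latter a {\bf counting state}.

\begin{lemma}
\label{move-l}
Even if an error $O(t^L)$ is made at every step, the loop (b) is executed exactly $p|r_1|$ times, $y$ remains in $\cO^\times$, and the result of the move codes
$$p \cdot \big( r_2, \; r_3, \; r_4, \; r_5, \; r_6 + (1-\mu) r_1, \; \mu r_1 \big).$$
\end{lemma}

\noindent
{\bf Proof.}
Since $p(\ell_5+1) \geq L$, operation (a) produces
$$\sum_{i=1}^5 s^{pe_i} t^{p\ell_i} + s^{p(1-\mu)e_1} t^{L-1} + O(t^L).$$
The constant term is $s^{pr_1}$. So (b) stops after $p|r_1|$ steps, and it multiplies the series by $s^{-pe_1}$ modulo $t^L$. By (\ref{spacing-e}), operation (c) then produces
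$$\sum_{i=1}^4 s^{p(e_{i+1}-e_1)} t^{\ell_i} + s^{-p\mu e_1} t^{\ell_5} + O(t^{\ell_5+1}).$$
Take successive differences of the exponents of $s$, and use $e_1=r_1$ and $e_5=-r_6$.
\hfill $\Box$

\medskip
A {\bf sweep} is a sequence of six moves, with parameters $\mu_1, \dots, \mu_6$. We only use sweeps in which all the parameters equal $1$, except possibly for one parameter $\mu_j = \mu$ with $j \in \{2,3,5,6\}$. By Lemma~\ref{move-l}, such a sweep replaces
$$r_j \ \mbox{ by } \ \mu r_j \qquad \mbox{and} \qquad r_{j-1} \ \mbox{ by } \ r_{j-1} + (1-\mu) r_j,$$
and then multiplies the whole vector by $p^6$. At the start of its $i$-th move, the first entry of the coded vector is $p^{i-1} r_i$, where $r$ is the vector at the start of the sweep.

\medskip
\noindent
{\bf Proof of Proposition~\ref{simulation-p}.}
We represent the contents $(c,c')$ of the registers by any vector
$$r = \big( -(c+1)u, \; cu, \; u, \; -(c'+1)u', \; c'u', \; u' \big),$$
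where $u$ and $u'$ are non-zero integers. We describe the operations on the first register. Those on the second are obtained by adding $3$ to the indices.

A sweep with all parameters equal to $1$ does not change $(c,c')$. At the start of its second move we have $b(y)=1$ if and only if $c=0$. This implements the zero test.

A sweep with $\mu_3=\mu$ turns the first three entries of $r$ into
\begin{equation}
\label{middle-e}
p^6 u \cdot \big( -(c+1), \; c+1-\mu, \; \mu \big).
\end{equation}
A further sweep with $\mu_2=\mu$ turns them into
$$p^{12} \mu u \cdot \big( -(c+2-\mu), \; c+1-\mu, \; 1 \big).$$
Thus the two sweeps replace $c$ by $c+1-\mu$ and leave $c'$ unchanged. With $\mu=2$, which we only use when $c \geq 1$, they subtract $1$. With $\mu=-1$ they add $2$. Adding $2$ and then subtracting $1$ implements the increment.

Each move requires a sign $\sigma$. In (\ref{middle-e}) we always have $c+1-\mu \geq 0$. Hence a valid $\sigma$ is determined by the current instruction, by the position reached in the above routines, and by the signs of $u$ and $u'$. These data and the outcome of the last zero test range over a finite set, and they are updated by fixed rules. So they can be stored in the states of a program.

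Let $J$ be the set of counting states. For the instruction to halt we add a state $i \notin J$ with $\nu(i,b)=i$ and $R_{i,b}(y)=y$. Transitions which never occur are defined arbitrarily. Let $i_0$ be the state which begins the first instruction with $u,u'>0$, and let $y_{c,c'} = \sum_{i=1}^5 s^{e_i} t^{\ell_i}$ for the vector $r$ with $u=u'=1$.

By Lemma~\ref{move-l}, every run from $(i_0, y_{c,c'}+O(t^L))$ is infinite and follows the computation of $\cM$. If $\cM$ halts, then (i) holds. If not, the run contains infinitely many sweeps, and operation (a) is performed in a state outside $J$ in every move. Each sweep multiplies $|r_3|$ by at least $p^6$, and its third move spends at least $|r_3|$ consecutive steps in $J$. This gives (ii).
\hfill $\Box$

\subsection{Realization}

We now realize the program by one rational map. Choose distinct elements $\gamma_i \in k$, for $i \in I$, and define
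$$X_{i,b} = \{ \gamma_i + ty \; : \; y \in \cO^\times, \ b(y)=b \}.$$
These sets are pairwise disjoint. Let $X \subset \cO$ be their union. The following lemma is an explicit form of non-archimedean Runge approximation which keeps track of the denominator.

\begin{lemma}
\label{realization-l}
There exist $f=P/Q \in K(z)$, with $P$ and $Q$ coprime and $d = \deg P \geq \deg Q + 2$, and integers $w$ and $w_{i,b} \in \{0, \dots, d-1\}$, such that the following hold for all $z = \gamma_i + ty \in X_{i,b}$:

(i) $f(z) = \gamma_{\nu(i,b)} + t R_{i,b}(y) + O(t^{L+1})$.

(ii) $v_0(Q(z)) = w_{i,b}$.

(iii) $w_{i,b} > w$ if and only if $i \in J$.
\end{lemma}

\noindent
{\bf Proof.}
For a disk $D = \gamma + t^m \cO$ with $\gamma \in k[t]$, and for $N \geq 1$, put
$$\chi_D(z) = \left( 1 + \left( \frac{(z-\gamma)^2}{t^{2m-1}} \right)^{N} \right)^{-1}.$$
For $z \in k((t))$ we have $\chi_D(z) = 1+O(t^N)$ if $z \in D$, and $\chi_D(z)=O(t^N)$ otherwise. The indicator function of $X_{i,b}$ is an integer combination of the indicator functions of the three disks
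\begin{equation}
\label{disks-e}
\gamma_i + t\cO, \qquad \gamma_i + t^2\cO, \qquad \gamma_i + t + t^2\cO.
\end{equation}
Let $\chi_{i,b}$ be the same combination of the functions $\chi_D$, and set
$$g(z) = \sum_{i,b} \chi_{i,b}(z) \left( \gamma_{\nu(i,b)} + t R_{i,b}\Big( \frac{z-\gamma_i}{t} \Big) \right).$$
On $X$ we have $0 \leq v_0(z-\gamma_i) \leq 1$, so the expressions in parentheses are bounded on $X$. Hence $g$ satisfies (i) when $N$ is large enough.

Let $Q_0$ be the monic denominator of $g$. Each root $\beta \in \C_{v_0}$ of $Q_0$ is either some $\gamma_i$, or satisfies $v_0(\beta-\gamma) = m-\frac{1}{2}$ for one of the disks $\gamma+t^m\cO$ in (\ref{disks-e}). In the second case, for $z \in k((t))$,
$$v_0(z-\beta) = \min \{ v_0(z-\gamma), \; m-\tfrac{1}{2} \}.$$
In both cases $v_0(z-\beta)$ is non-negative and constant on each $X_{j,b}$. So the same is true of $v_0(Q_0(z))$. Let $w$ be the largest of its values on $X$, and let $o_i \geq 0$ be the order of vanishing of $Q_0$ at $\gamma_i$.

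Choose $A > w + \max_i o_i$ and put
$$f(z) = g(z) + \sum_{i \in J} \frac{t^{A+L+1}}{(z-\gamma_i)^A} + t^{L+1} z^e.$$
The new terms are $O(t^{L+1})$ on $X$, so (i) still holds. The monic denominator of $f$ is
$$Q = Q_0 \prod_{i \in J} (z-\gamma_i)^{A-o_i},$$
whatever the value of $e \geq 0$. Its valuation on $X_{i,b}$ is a constant integer $w_{i,b}$. This constant is at most $w$ if $i \notin J$, and at least $A-o_i > w$ if $i \in J$. Finally, take $e \geq 2$ larger than all the $w_{i,b}$ and than the order of the pole of $g$ at $\infty$, if there is one. Then $d = \deg Q + e$, and all the assertions hold.
\hfill $\Box$

\subsection{Proof of Theorem~\ref{undecidable-it}}

Let $f=P/Q$ be given by Lemma~\ref{realization-l}, and let $\lambda \in K$ be the leading coefficient of $P$. Let $S$ be the finite set of places other than $v_0$ which are not good. Since $\deg P \geq \deg Q+2$, there is an integer $B \geq L$ such that, for $v \in S$ and $z \in K$,
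\begin{equation}
\label{escape-e}
v(z) \leq -B \quad \Longrightarrow \quad v(f(z)) \leq -B \ \mbox{ and } \ \delta_v(z) = v(\lambda).
\end{equation}
By weak approximation, fix $\theta \in K$ with $v_0(\theta) \geq L+1$ and $v(\theta) \leq -B$ for all $v \in S$. Put
$$a = a(c,c') = \gamma_{i_0} + t \, y_{c,c'} + \theta.$$
This point is computable from $(c,c')$. The polynomial $\gamma_{i_0} + t \, y_{c,c'}$ has degree less than $L$, so its valuation is greater than $-B$ at every place. Hence $v(a) \leq -B$ for all $v \in S$. By (\ref{escape-e}), the defect of $a_n = f^n(a)$ at each $v \in S$ is independent of $n$.

By Lemma~\ref{realization-l} (i), Proposition~\ref{simulation-p} and induction, we have $a_n = \gamma_{i_n} + t y_n \in X$ for all $n$, where $(i_n,y_n)$ is a run with precision $L$ starting at $(i_0, y_{c,c'}+O(t^L))$. Lemma~\ref{height-l} (ii) gives $\delta_{v_0}(a_n) = w_{i_n,b_n}$. By Lemma~\ref{height-l} (iii),
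$$\hh_f(a) + \sum_{n \geq 0} \frac{w_{i_n,b_n}}{d^{n+1}} \in \Q.$$

If $\cM$ halts on $(c,c')$, the digits $w_{i_n,b_n}$ are eventually constant, and $\hh_f(a)$ is rational. If it does not halt, then by Lemma~\ref{realization-l} (iii) and Proposition~\ref{simulation-p} (ii) the set of $n$ with $w_{i_n,b_n} \leq w$ is infinite and has arbitrarily long gaps. The digits are then not eventually periodic, and $\hh_f(a)$ is irrational. An algorithm deciding the rationality of $\hh_f(a)$ would therefore decide the halting problem for $\cM$.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{benedetto-02}
R.~L. Benedetto, Examples of wandering domains in $p$-adic polynomial dynamics, {\em C. R. Math. Acad. Sci. Paris} 335 (2002), 615--620.

\bibitem{benedetto-05}
R.~L. Benedetto, Wandering domains and nontrivial reduction in non-archimedean dynamics, {\em Illinois J. Math.} 49 (2005), 167--193.

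\bibitem{call-97}
G.~S. Call and S.~W. Goldstine, Canonical heights on projective space, {\em J. Number Theory} 63 (1997), 211--243.

\bibitem{call-93}
G.~S. Call and J.~H. Silverman, Canonical heights on varieties with morphisms, {\em Compositio Math.} 89 (1993), 163--205.

\bibitem{demarco-19}
L.~DeMarco and D.~Ghioca, Rationality of dynamical canonical height, {\em Ergodic Theory Dynam. Systems} 39 (2019), 2507--2540; arXiv:1602.05614.

\bibitem{demarco-23}
L.~DeMarco and N.~M. Mavraki, Variation of canonical height for Fatou points on $\P^1$, {\em J. Reine Angew. Math.} 795 (2023), 183--220; arXiv:2107.05982.

\bibitem{ingram-13}
P.~Ingram, Variation of the canonical height for a family of polynomials, {\em J. Reine Angew. Math.} 685 (2013), 73--97.

\bibitem{koiran-94}
P.~Koiran, M.~Cosnard and M.~Garzon, Computability with low-dimensional dynamical systems, {\em Theoret. Comput. Sci.} 132 (1994), 113--128.

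\bibitem{loxton-78}
J.~H. Loxton and A.~J. van der Poorten, Algebraic independence properties of the Fredholm series, {\em J. Austral. Math. Soc. Ser. A} 26 (1978), 31--45.

\bibitem{minsky-67}
M.~L. Minsky, {\em Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{nishioka-96}
Ku.~Nishioka, {\em Mahler Functions and Transcendence}, Lecture Notes in Math. 1631, Springer, 1996.

\bibitem{silverman-94}
J.~H. Silverman, {\em Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Math. 151, Springer, 1994.

\bibitem{silverman-07}
J.~H. Silverman, {\em The Arithmetic of Dynamical Systems}, Graduate Texts in Math. 241, Springer, 2007.

\bibitem{woodcock-98}
C.~F. Woodcock and N.~P. Smart, $p$-adic chaos and random number generation, {\em Experiment. Math.} 7 (1998), 333--342.

\end{thebibliography}

\end{document}
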